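# Visible particles: a short proof of homological stability for topological chiral homology of completions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Kupers–Miller stability theorem for topological chiral homology with coefficients in a partial framed $E_n$-algebra with components $\{1,\dots,c\}$. One codimension count replaces all the complexes of words, discs and arcs, and no earlier stability theorem is used. The argument is the same in every dimension $n\ge2$ and needs no orientation. For $c\geq 2$ it improves the range from $k/2c$ to $k/c$, which is the optimal slope.

## 1. Introduction

Let $P$ be a partial framed $E_n$-algebra with $\pi_0P=\{1,\dots,c\}$ as a partial monoid. Let $M$ be a connected smooth $n$-manifold which is the interior of a manifold $\bar M$ with non-empty boundary. We do not assume that $\bar M$ is compact or orientable. Write $X_k=\int_M^kP$ for the part of the topological chiral homology of total charge $k$. Homology is singular, with integer coefficients.

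**Theorem.** *Let $n\ge2$ and $d=\max(c,2)$. The stabilization map $t\colon X_k\to X_{k+1}$ induces an isomorphism on $H_i$ for $i<\lfloor k/d\rfloor$ and a surjection for $i=\lfloor k/d\rfloor$.*

### Previous results

Kupers and Miller [KM1, Theorem 1.1] proved this with $2c$ in place of $d$, for $M$ oriented if $n=2$. For non-orientable surfaces they sketched a proof with $4c$. Since $d\le 2c$, the theorem above contains theirs.

Their proof first changes the model of $X_k$ by a deformation built in charts on the Fulton–MacPherson compactification. It then resolves $X_k$ by embedded discs. For $n\ge3$, the connectivity of the resolution comes from a weakly Cohen–Macaulay complex of injective words and two disc complexes. For $n=2$, it comes from four arc complexes and theorems of Hatcher and Smale.

Stability for ordinary configuration spaces is due to Arnol'd, McDuff and Segal [A, Mc, Se]. Randal-Williams [RW] gave a proof allowing labels, using injective words and a comparison with punctured manifolds.

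The later general methods also need substantial input. The local-to-global principle of [KM2] uses $E_n$-cell decompositions, assumes an orientation, and takes stability for configuration spaces as given. The cellular approach is developed further in [GKRW]. Krannich's theorem [Kr] has the high connectivity of a resolution as its hypothesis. For the special case of bounded symmetric powers, the range of [KM1] was improved in [KM2], and rationally in [KMT].

### What is new

The main contribution is the proof. Choose a dense half-space chart in $M$, and call a particle of charge one *visible* if the vertical segment from it to the boundary is unobstructed. There are two observations.

1. In a configuration with no visible particle, every particle is multiple, outside the chart, or directly above another. Each of these conditions costs at least one in codimension. So these configurations have codimension at least $k/c$.
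2. The segments of distinct visible particles are automatically disjoint. Any collection of visible particles can therefore be removed at once, and the complex of choices is a full simplex.

Beyond the definition of $X_k$ and elementary manifold topology, we use only the Künneth theorem, Mayer–Vietoris, barycentric subdivision and the spectral sequence of a double complex. We use no lemma of [KM1]. The classical case $c=1$ is proved along with the rest.

The improved range and the uniform treatment of non-orientable surfaces are by-products. I do not know a reference for them for general $P$, although cellular methods may give comparable ranges. Section 6 shows that the surjectivity range is sharp for $c\ge2$.

**Credit.** The relative induction in Section 5 follows Randal-Williams [RW, §6], as does [KM1]. Its last step is a chain-level form of his argument. Stratifying symmetric products by multiplicity goes back to [A, Se]. The vertical segments are a rigid version of the arcs used, for example, in [HW]. Descent along maps with local sections is standard [DI], and we include its short proof.

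## 2. The spaces

We use Salvatore's model [Sa], as in [KM1]. Spaces are compactly generated, so products of quotient maps are quotient maps.

Let $C_m[M]$ be the Fulton–MacPherson space of $m$ ordered particles in $M$, and let $F(m)$ be the $m$th space of the Fulton–MacPherson operad [Sa, Si]. The space $F(m)$ is the compact space of *shapes*: the directions and ratios of distances of a configuration in $\mathbb R^n$, and limits of these. The space $C_m[\mathbb R^n]$ is the closure of the ordinary configuration space in $(\mathbb R^n)^m\times F(m)$.

The hypothesis on $P$ says that $P=P_1\sqcup\dots\sqcup P_c$, with each $P_j$ non-empty and path connected. Elements of $P_j$ have *charge* $j$. An operation in $F(m)\times GL_n(\mathbb R)^m$ is defined on $m$ elements exactly when their total charge is at most $c$, and it adds charges.

A point of $X_k(M)$ is represented by a point of some $C_m[M]$, with a frame and a label in $P$ at each particle, of total charge $k$. We take the quotient by renumbering and by the following relation: a particle labelled $o(\lambda_1,\dots,\lambda_r)$ equals an infinitesimal cluster $o$ labelled $\lambda_1,\dots,\lambda_r$. For $r=1$ this is change of frame, so in a chart we always use the coordinate frame. The space $X_0$ is a point.

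Recording positions and charges gives a continuous map
$$L\colon X_k(M)\to \operatorname{Sym}_kM,\qquad L(x)=j_1y_1+\dots+j_my_m .$$
We call the distinct points $y_i$ the *sites* of $x$, and $j_i$ their charges. A site may have charge greater than $c$, because clusters which cannot be composed are allowed.

We use three immediate consequences of the definition.

* The construction is continuously functorial for smooth open embeddings, and $X_k(O)=L^{-1}(\operatorname{Sym}_kO)$ for open $O\subset M$.
* We have $X_k(O\sqcup O')=\coprod_i X_i(O)\times X_{k-i}(O')$.
* The space $X_k(M)$ is path connected. Indeed, each label can be moved to a composite of labels of charge one, and the resulting particles can be pulled apart. Configurations of $k$ distinct particles labelled in $P_1$ form a path connected space.

For a closed subset $Z$ of a space $A$, define
$$\operatorname{codim}(Z\subset A)=\inf\{\,i: H_i(A,A\smallsetminus Z)\ne0\,\}\in\{0,1,\dots,\infty\}.$$
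For a non-empty submanifold this is the usual codimension. A proper closed subset of a path connected space has codimension at least $1$. The Künneth theorem for open pairs gives
$$\operatorname{codim}(Z\times Z'\subset A\times A')\ \ge\ \operatorname{codim}(Z\subset A)+\operatorname{codim}(Z'\subset A').\tag{1}$$

For $j\ge1$, let $N_j\subset X_j(\mathbb R^n)$ consist of the configurations whose centre of mass, weighted by charge, is $0$. Let $N_j^0\subset N_j$ be the closed subset of configurations with a single site. Translation gives $X_j(\mathbb R^n)\cong\mathbb R^n\times N_j$. Hence for any open ball $B\cong\mathbb R^n$ in $M$,
$$X_j(B)\cong B\times N_j,\qquad\text{with }L^{-1}(jy)\text{ corresponding to }\{y\}\times N_j^0. \tag{2}$$

**Lemma 1.** *The codimension of $N_j^0\subset N_j$ is at least $1$ if $j\ge2$, and is infinite if $j>c$.*

*Proof.* The space $N_j$ is path connected, and $N_j^0\neq N_j$ for $j\ge2$. This proves the first claim.

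If $j>c$, every representative of a point of $X_j(\mathbb R^n)$ has $m\ge2$ particles. Fix their charges. A shape $\phi\in F(m)$ then determines continuously a tuple $v(\phi)\in(\mathbb R^n)^m$ with centre of mass $0$ and diameter $1$. This gives polar coordinates
$$\mathbb R^n\times[0,\infty)\times F(m)\xrightarrow{\ \cong\ } C_m[\mathbb R^n],\qquad (b,\rho,\phi)\mapsto(b+\rho\, v(\phi),\phi).$$
The identifications defining $X_j(\mathbb R^n)$ preserve the centre $b$ and the diameter $\rho$. Their effect on shapes, frames and labels does not depend on $b$ or $\rho$. So $\rho\mapsto\rho+\tau$, for $0\le\tau\le1$, defines a homotopy of $N_j$. It starts at the identity, preserves $N_j\smallsetminus N_j^0=\{\rho>0\}$, and ends in that subspace. Thus $H_*(N_j,N_j\smallsetminus N_j^0)=0$. ∎

## 3. A dense chart, and inserting particles

Let $\mathbb H=\mathbb R^{n-1}\times[0,\infty)$, with coordinates $(u,s)$.

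**Lemma 2.** *There is a smooth open embedding $\mathbb H\to\bar M$ with dense image, taking $0$ to any prescribed boundary point.*

*Proof.* Let $K_j\subset\mathbb H$ be the closed half-ball of radius $j$, and let $x_1,x_2,\dots$ be dense in $M$. Start with any chart $e_1\colon\mathbb H\to\bar M$ at the given point. We construct charts $e_{j+1}$ such that $e_{j+1}=e_j$ on $K_j$ and $x_j\in e_{j+1}(K_{j+1})$.

If $x_j\in e_j(K_j)$, put $e_{j+1}=e_j$. Otherwise, note that $M\smallsetminus e_j(K_j)$ is connected, because $M$ and $\operatorname{int}\mathbb H\smallsetminus K_j$ are. So a compactly supported diffeomorphism $\psi$ of $M\smallsetminus e_j(K_j)$ takes some point of $e_j(K_{j+1})$ to $x_j$. Extend $\psi$ by the identity and put $e_{j+1}=\psi e_j$.

The map which equals $e_j$ on each $K_j$ is an injective local diffeomorphism, and its image contains every $x_j$. ∎

Regard $\mathbb H$ as a dense open subset of $\bar M$, with $0$ in the boundary disc used for stabilization. A *vertical line* is a set $\{u\}\times(0,\infty)$. For $\xi=(v,h)$ with $h>0$, let $\ell_\xi=\{v\}\times(0,h]$ be the segment below $\xi$.

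Fix a smooth $f\colon\mathbb R^{n-1}\to[0,1]$ with compact support in the open unit ball and $f^{-1}(1)=\{0\}$. Fix a smooth, non-increasing, compactly supported $g\colon[0,\infty)\to[0,1]$ with $g^{-1}(1)=[0,1]$. Given a *width* $\varepsilon>0$, put
$$\kappa(u,s)=\Bigl(u,\ s\bigl[1-f\bigl(\tfrac{u-v}{\varepsilon}\bigr)\,g\bigl(\tfrac sh\bigr)\bigr]\Bigr).$$
This collapses $\ell_\xi$ to the boundary. Off $\ell_\xi$, the second coordinate has positive $s$-derivative. Extended by the identity, $\kappa$ is therefore a diffeomorphism $M\smallsetminus\ell_\xi\to M$. It moves points only along vertical lines, preserves their order, and is the identity outside the column $|u-v|<\varepsilon$.

To *insert* a label $\lambda\in P_1$ at $\xi$, apply $\kappa^{-1}$ to a configuration and add a particle at $\xi$ labelled $\lambda$. This is a homeomorphism from $X_{k-1}$ onto the space of configurations in $X_k$ which meet $\ell_\xi$ in exactly that particle. Its inverse deletes the particle and applies $\kappa$. Both depend continuously on $(\xi,\varepsilon,\lambda)$.

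Fix $\lambda_0\in P_1$. For $a\in\mathbb R$, let $t_a$ be insertion of $\lambda_0$ with width $1$ at the point $\xi^a=((a,0,\dots,0),1)$. The $t_a$ form a continuous family. Insertions in disjoint columns commute, so
$$t_at_b=t_bt_a\qquad\text{if }|a-b|\ge2.\tag{3}$$

The map $t_0$ is homotopic to the stabilization map of [KM1]. That map attaches an external collar to the boundary disc, adds a particle in the collar, and identifies the enlarged manifold with $M$ by a diffeomorphism whose inverse is isotopic to the inclusion. To compare the two, slide the new particle of $t_0(x)$ down its segment into the collar. Then undo $\kappa^{-1}$ by linear interpolation in $s$.

From now on $t=t_0$. Put $A_k=t(X_{k-1})\subset X_k$ for $k\geq1$, and $A_0=\emptyset$. Since $t$ is an embedding, the theorem is equivalent to
$$H_q(X_k,A_k)=0\qquad\text{whenever }k>dq.\tag{$*$}$$

## 4. The codimension count

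Let $U=\{(u,s):u\ne0,\ s>0\}$. This is a dense open subset of $M$. We have omitted the line on which $t$ inserts its particle.

A site $\xi$ of a configuration is **visible** if it lies in $U$, has charge one, and is the only site on $\ell_\xi$. A site of charge one cannot split, and $\ell_\xi$ has compact closure in $\mathbb H$. So a visible site persists, and moves continuously, under small changes of the configuration. Let $V_k\subset X_k$ be the open set of configurations with a visible site.

**Proposition 3.** *$H_i(X_k,V_k)=0$ for $i<k/c$.*

*Proof.* Let $S=\operatorname{Sym}_kM$, and let $Z\subset S$ be the closed set of elements with no visible site. Thus $V_k=L^{-1}(S\smallsetminus Z)$. For $\delta\in S$ put
$$\nu(\delta)=\#\{\text{sites}\}+\#\{\text{sites in }U\}+\#\{\text{vertical lines in $U$ containing a site}\}.$$
We cut $Z$ into the strata $Z_r=Z\cap\nu^{-1}(r)$, for $0\le r\le 3k$.

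*The local picture.* Fix $\delta=j_1y_1+\dots+j_my_m\in S$, and choose small disjoint open balls $B_i\ni y_i$. For $y_i\in U$, take $B_i$ to be a round ball in $U$ centred at $y_i$. Make these round balls so small that a vertical line meets two of them only if their centres lie on a common vertical line. The resulting sets $W=\prod_i\operatorname{Sym}_{j_i}B_i$ form a neighbourhood basis at $\delta$.

On $W$, each of the three terms of $\nu$ is at least its value at $\delta$. So $\nu$ is lower semicontinuous. Moreover, $\delta'\in W$ satisfies $\nu(\delta')=\nu(\delta)$ exactly when $\delta'=\sum j_iy_i'$ with $y_i'\in B_i$ and

* $y_i'\notin U$ whenever $y_i\notin U$;
* $y_i'$ and $y_l'$ share a vertical line whenever $y_i,y_l\in U$ do.

Let $E\subset\prod B_i$ be the closed set of such tuples $(y_i')$.

Now suppose $\delta\in Z_r$. Disjoint balls centred on one vertical line occupy disjoint ranges of heights, so the vertical order of the sites is constant on $E$. Hence all these $\delta'$ lie in $Z$. By (2), the inclusion $L^{-1}(W\cap Z_r)\subset L^{-1}(W)$ is homeomorphic to
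$$E\times\prod_iN_{j_i}^0\ \subset\ \prod_iB_i\times\prod_iN_{j_i}.\tag{4}$$

*The count.* We claim that (4) has codimension at least $k/c$. If some $j_i>c$, the codimension is infinite by Lemma 1 and (1). Otherwise $m\ge k/c$. Suppose that $\alpha$ sites lie outside $U$, that $\beta$ sites lie in $U$ directly above another site, and that $\gamma$ sites have charge at least $2$. No site is visible, so $\alpha+\beta+\gamma\ge m$.

The set $E$ is the product of $\alpha$ sets $B_i\smallsetminus U$ and a linear submanifold of codimension $(n-1)\beta$ in the product of the other balls. Each $B_i\smallsetminus U$ is a proper closed subset of $B_i$, because $U$ is dense. By (1) and Lemma 1, the codimension of (4) is at least
$$\alpha+(n-1)\beta+\gamma\ \ge\ m\ \ge\ k/c .$$

*From local to global.* The sets $G_r=S\smallsetminus\bigcup_{r'<r}Z_{r'}$ are open, by semicontinuity of $\nu$. Fix $r$, and for open $W\subset G_r$ put
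$$h_i(W)=H_i\bigl(L^{-1}(W),\,L^{-1}(W\smallsetminus Z_r)\bigr).$$
The space $G_r$ has a basis of open sets on which $h_i$ vanishes for all $i<k/c$. At points of $Z_r$, use the neighbourhoods above. At other points, use neighbourhoods missing $Z_r$.

We show by induction on $i<k/c$ that $h_i$ vanishes on every open set, starting from $h_{-1}=0$. If $h_{i-1}$ always vanishes, Mayer–Vietoris shows that
$$h_i(W)\oplus h_i(W')\to h_i(W\cup W')$$
is onto. So $h_i$ vanishes on finite unions of basic sets. It then vanishes on all unions, because singular chains have compact support.

Taking $W=G_r$ gives $H_i(L^{-1}G_r,L^{-1}G_{r+1})=0$ for $i<k/c$. Since $G_0=S$ and $G_{3k+1}=S\smallsetminus Z$, the exact sequences of triples finish the proof. ∎

## 5. Proof of the theorem

We prove $(*)$ by induction on $q$. For $q=0$ it holds because $X_k$ is path connected and $A_k\neq\emptyset$ for $k\ge1$.

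Let $q\ge1$ and $k>dq$, so that $k\ge3$. For $p\ge1$ we have $p+1\le dp$, and hence $k-(p+1)>d(q-p)$. The inductive hypothesis therefore gives
$$H_j(X_{k-r},A_{k-r})=0\qquad\text{if }\ 1\le p\le q,\quad 1\le r\le p+1,\quad j\le q-p.\tag{5}$$

### Step 1. Pass to configurations with a visible site

Write $V=V_k$ and $V'=V_k\cap A_k$. The map $t$ neither creates nor destroys visible sites, so $(A_k,V')\cong(X_{k-1},V_{k-1})$. We have $q<k/c$ and $q-1<(k-1)/c$. By Proposition 3, both $H_q(X_k,V)$ and $H_{q-1}(A_k,V')$ vanish.

Given a relative $q$-cycle of $(X_k,A_k)$, we can thus move its boundary into $V'$, and then move the cycle into $V$. So
$$H_q(V,V')\to H_q(X_k,A_k)\quad\text{is onto.}$$

### Step 2. Mark visible sites

Let $Y_p\subset X_k\times U^{p+1}$ be the space of tuples $(x;\xi_0,\dots,\xi_p)$ in which each $\xi_i$ is a visible site of $x$. *Repetitions are allowed.* Let $Y_p'$ be the subspace where $x\in A_k$. There is a first quadrant spectral sequence
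$$E^1_{p,j}=H_j(Y_p,Y_p')\ \Longrightarrow\ H_{p+j}(V,V').\tag{6}$$

To see this, note that $Y_0\to V$ has local sections, and that $Y_p$ is its $(p+1)$-fold fibre product. Let $C^{\rm lift}_*(V)\subset C_*(V)$ be spanned by the singular simplices which lift to $Y_0$. By barycentric subdivision, this subcomplex computes $H_*(V)$. Alternating sums of the maps forgetting a mark give a sequence
$$\cdots\to C_j(Y_1)\to C_j(Y_0)\to C_j^{\rm lift}(V)\to0 .$$
It is exact: the summand over a given singular simplex is the augmented complex of all tuples of its lifts, which is contracted by prepending one fixed lift. The same holds over $V'$. The double complex $C_j(Y_p,Y_p')$ now gives (6).

### Step 3. Remove the marked sites

The condition $\xi_i=\xi_l$ is open and closed in $Y_p$, since sites of charge one cannot split. So $(Y_p,Y_p')$ is a disjoint union of copies of pairs $(T_r,T_r')$ with $1\le r\le p+1$. Here $T_r$ is the space of configurations with an ordered list of $r$ distinct visible sites, and $T'_r$ is the part over $A_k$.

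Distinct visible sites lie on distinct vertical lines. Let $Q_r\subset U^r$ be the space of $r$-tuples on distinct vertical lines. Then
$$Q_r\times P_1^{\,r}\times(X_{k-r},A_{k-r})\ \cong\ (T_r,T_r').\tag{7}$$
The map inserts the $r$ labels at the $r$ points one after another, and marks the new sites. At a point $(v,h)$ we use the width $|v|/2$. An insertion preserves every other vertical line and the order along it, so it does not affect visibility there. Undoing the insertions in reverse order therefore gives a continuous inverse. By the choice of width, nothing changes near the line $u=0$, so the two subspaces correspond.

By (5), (7) and the Künneth theorem, $E^1_{p,q-p}=0$ for all $p\ge1$. Hence $H_q(Y_0,Y_0')\to H_q(V,V')$ is onto. By (5) with $p=r=1$, the pair $(X_{k-1},A_{k-1})$ has no homology below degree $q$. So (7) gives
$$H_q(Y_0,Y_0')\cong H_0(U\times P_1)\otimes H_q(X_{k-1},A_{k-1}).$$
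Every path component of $U\times P_1$ contains $(\xi^{2},\lambda_0)$ or $(\xi^{-2},\lambda_0)$. The insertions at these two points are $t_2$ and $t_{-2}$. Together with Step 1, this shows that $H_q(X_k,A_k)$ is generated by the images of
$$(t_{\pm2})_*\colon H_q(X_{k-1},A_{k-1})\to H_q(X_k,A_k).$$

### Step 4. These two maps are zero

We treat $t_2$; for $t_{-2}$, change the signs of the subscripts. Let $D$ be the prism operator of the homotopy $(t_a)_{0\le a\le2}$, so that $\partial D+D\partial=t_2-t$. By (3), the maps $t,t_2,t_4$ commute with each other, and $t_4$ commutes with $D$.

Let $z$ be a relative $q$-cycle of $(X_{k-1},A_{k-1})$. Then $\partial z=ty$ for a $(q-1)$-cycle $y$ in $X_{k-2}$. By (5) with $p=1$ and $r=2$, we have $H_{q-1}(X_{k-2},A_{k-2})=0$. So $y$ is homologous to $tw$, and hence to $t_4w$, for some cycle $w$ in $X_{k-3}$. After changing $z$ by a chain in $A_{k-1}$, we may assume that $\partial z=t\,t_4w$.

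The chain $\theta=Dtw-tDw$ in $X_{k-1}$ is an absolute cycle, since
$$\partial \theta=(t_2-t)tw-t(t_2-t)w=0 .$$
Now
$$t_2z\;=\;tz+\partial Dz+t_4Dtw\;=\;t\,(z+t_4Dw)+\partial Dz+t_4\theta .$$
The first term on the right lies in $A_k$, and the second is a boundary. The third is homologous to $t\theta$, which lies in $A_k$. So $t_2z$ is zero in $H_q(X_k,A_k)$.

Steps 3 and 4 give $H_q(X_k,A_k)=0$. This proves $(*)$ and the theorem. ∎

## 6. Sharpness

This section is not needed for the proof. For $c=1$, the slope $1/2$ is already optimal for configurations in the plane. For $c\geq2$, Kupers and Miller observed that the slope cannot exceed $1/c$; see [KM1, §1.3] for both facts. The following variant of their example shows that our surjectivity range is exact.

**Proposition 4.** *Let $c\ge2$, $k\ge0$ and $q=\lfloor k/c\rfloor+1$. There is a $P$ with $\pi_0P=\{1,\dots,c\}$ such that, for every $M$ as above, $t_*\colon H_q(X_k)\to H_q(X_{k+1})$ is not surjective.*

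*Proof.* Write $k+1=w_1+\dots+w_q$ with $1\le w_i\le c$. In the torus $(S^1)^q$, put
$$\Theta_j=\Bigl\{z:\sum_{i\,:\,z_i\ne1}w_i\le j\Bigr\}.$$
These are connected subcomplexes, and $\Theta_i\cdot\Theta_j\subset\Theta_{i+j}$. Let $P_j=\Theta_j$ for $1\le j\le c$, with every operation acting by multiplication, and let $\lambda_0=1$.

Multiplying all labels defines a map $\mu\colon X_{k+1}\to(S^1)^q$. It has a section: fix $q$ sites of charges $w_1,\dots,w_q$, and let the $i$th label run over the $i$th circle. So $\mu$ is non-zero on $H_q$. But $\mu t$ lands in $\Theta_k$, which has dimension less than $q$. Hence $\mu t$ is zero on $H_q$, and $t_*$ is not onto. ∎

## References

[A] V. I. Arnol'd, *On some topological invariants of algebraic functions*, Trudy Moskov. Mat. Obšč. 21 (1970), 27–46.

[DI] D. Dugger and D. Isaksen, *Topological hypercovers and $\mathbb A^1$-realizations*, Math. Z. 246 (2004).

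[GKRW] S. Galatius, A. Kupers and O. Randal-Williams, *Cellular $E_k$-algebras*, arXiv:1805.07184.

[HW] A. Hatcher and N. Wahl, *Stabilization for mapping class groups of 3-manifolds*, Duke Math. J. 155 (2010).

[Kr] M. Krannich, *Homological stability of topological moduli spaces*, Geom. Topol. 23 (2019); arXiv:1710.08484.

[KM1] A. Kupers and J. Miller, *Homological stability for topological chiral homology of completions*, Adv. Math. 292 (2016); arXiv:1311.5203.

[KM2] A. Kupers and J. Miller, *$E_n$-cell attachments and a local-to-global principle for homological stability*, Math. Ann. 370 (2018); arXiv:1405.7087.

[KMT] A. Kupers, J. Miller and T. Tran, *Homological stability for symmetric complements*, Trans. Amer. Math. Soc. 368 (2016), 7745–7762.

[Mc] D. McDuff, *Configuration spaces of positive and negative particles*, Topology 14 (1975).

[RW] O. Randal-Williams, *Homological stability for unordered configuration spaces*, Q. J. Math. 64 (2013); arXiv:1105.5257.

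[Sa] P. Salvatore, *Configuration spaces with summable labels*, Progr. Math. 196, Birkhäuser (2001); arXiv:math/9907073.

[Se] G. Segal, *The topology of spaces of rational functions*, Acta Math. 143 (1979).

[Si] D. Sinha, *Manifold-theoretic compactifications of configuration spaces*, Selecta Math. 10 (2004).
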